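# A short proof of the split and composite closed braid theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Kawamuro proved that, in a sufficiently twisted open book, exchange moves turn a closed braid with a suitable splitting or decomposing sphere into a split or composite closed braid. This extends a theorem of Birman and Menasco. We give one short, self-contained proof of both the split and the composite statement. We first press the sphere flat into the pages near its saddles and near its intersections with the braid. Change of foliation then becomes the merging of two polygons, and the exceptional configurations of the composite case disappear.

## 1. Introduction

Let $(S,\phi)$ be an open book for a closed oriented 3-manifold $M$, with binding $B$ and pages $S_t$, $t\in\mathbb R/\mathbb Z$. We call $t$ the *time*. A *closed braid* $L$ is a link in $M\setminus B$ that is positively transverse to the pages. Closed braids are considered up to braid isotopy.

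Let $F$ be a sphere that separates $M$.

- $F$ is *splitting* if it misses $L$ and has components of $L$ on both sides.
- $F$ is *decomposing* if it meets $L$ in two points and exhibits $L$ as a connected sum of two nontrivial links.
- $F$ has an *open book foliation* if it is transverse to $B$ and its tangencies with the pages are finitely many saddles, lying in distinct pages. The components of $F\cap S_t$ are its *leaves*. Regular leaves are arcs (*b-arcs*) or circles.
- $F$ is *standard* if it meets $B$ in two points and is transverse to every page.

The braid $L$ is a *split* (respectively *composite*) *closed braid* if it has a standard splitting (respectively decomposing) sphere. We write $c(\phi,C)$ for the fractional Dehn twist coefficient at a binding component $C$.

**Theorem.** *Let $F$ be a splitting (respectively decomposing) sphere for a closed braid $L$. Assume that*

1. *$F$ has an open book foliation in which every b-arc separates its page;*
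2. *$|c(\phi,C)|>1$ for every binding component $C$ that meets $F$, or else $S$ is a disc.*

*Then at most $\frac12|F\cap B|-1$ exchange moves turn $L$ into a split (respectively composite) closed braid.*

### Previous proofs

For $S=D^2$ this is due to Birman and Menasco [BM]. Dynnikov found a missing case in their composite argument, and it was repaired in [BMe]. He also proved the result through arc presentations [D]. The technique is presented in [BF, LM], and Doig and Gehringer [DG] recently used it for booklinks in $S^3$.

For general open books the theorem is due to Ito and Kawamuro [IK, Theorem 7.3], who also assume that the foliation is essential. Theirs is the only proof I know in this generality. It uses:

- a change-of-foliation theorem, deduced from [BF];
- an exchange theorem, deduced from lemmas of Birman and Menasco;
- a lemma on signs of saddles and a lemma on degenerate annuli;
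- an estimate for $c(\phi,C)$ and an essential position theorem, both from [IK2].

Their composite case needs three further arguments. These are the puncture-moving lemma of [BMe], the analysis in [BM] of a special sphere with four elliptic points, and the treatment of a special sphere made of two annuli.

### What is new

The proof below uses none of these results. We turn saddles and points of $L\cap F$ into the same kind of object, a flat face lying in a page. This has three effects.

- One elementary operation, merging two faces, replaces both change of foliation and puncture moving.
- A face may contain points of $L$ without obstructing an exchange move. So a single Euler characteristic count covers split and composite links, with no exceptional spheres.
- We never arrange or restore essentiality, and we never cancel local extrema. In particular, the essentiality hypothesis of [IK] is dropped.

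The overall strategy, finding a vertex of small degree and removing it, is that of Birman and Menasco and goes back to Bennequin [B]. The independence of the two sides of a separating arc is used in [BMe]. Flat surfaces in open books appear in Johnson's work on Heegaard splittings [J].

### Background facts

All objects are piecewise smooth. Besides elementary cut-and-paste topology we use three facts.

**(A)** A sphere in $\mathbb R^3$, or in a manifold covered by $\mathbb R^3$, bounds a ball (Alexander; see [H, §1.1]).

**(B)** A connected sum of two links is trivial if and only if both summands are. To see "only if", take spanning discs for the sum, remove their circles of intersection with the sphere by surgery, and cut along the remaining arc. This holds whether "trivial" means an unknot or an unlink, and whether or not the ambient manifold is required to be $S^3$. Our proof works for each of these conventions.

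**(C)** The coefficient $c(\phi,C)$ has the following equivalent definition [IK2, Theorem 4.16]. Suppose $\chi(S)<0$. Compactify the universal cover of $S$ to a disc and fix a lift $\widetilde C$ of $C$. The boundary circle minus the closure of $\widetilde C$ is a line. Identify it with $\mathbb R$ so that a generator $\tau$ of the stabilizer of $\widetilde C$ acts by $x\mapsto x+1$. The lift $\widetilde\phi$ fixing $\widetilde C$ pointwise acts on $\mathbb R$ as an increasing map commuting with $\tau$. For every $x\in\mathbb R$,
$$|c(\phi,C)|=\lim_{k\to\infty}|\widetilde\phi^{\,k}(x)-x|/k .$$

## 2. Exchange moves

A *wall* is an embedded surface $\bigcup_{t\in T}\ell_t$, where $T$ is a closed interval and $\ell_t\subset S_t\setminus L$ is an isotopy of circles, or of properly embedded arcs with fixed endpoints. It is a *tube* in the first case and a *strip* in the second. The $\ell_t$ are its *leaves*, and the first and last leaves are its *ends*.

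We recall the exchange move in the only case we need. Cut the circle of times into closed intervals $I,J$ with common endpoints $t_1,t_2$. Let $u,v,w\in B$ be distinct, and let
$$W_a=\bigcup_{t\in I}a_t,\qquad W_b=\bigcup_{t\in J}b_t$$
be strips of separating arcs that meet only at $v$. Here $a_t$ joins $v$ to $u$, and $b_t$ joins $v$ to $w$. Suppose that

> $(*)$ the arc $a_t$ cuts off from $S_t$ a disc $\Delta_t$ that does not contain $w$.

The ball $X=\bigcup_{t\in I}\Delta_t$ is the *pocket*. The *exchange move* carries the contents of the pocket along $W_b$ to $w$.

Here is the move page by page. Let $Y$ be a thin regular neighbourhood of $W_a\cup W_b$. It is a ball that misses $L$. Let $Y^*$ be a regular neighbourhood of $X\cup Y$, also a ball. Put $[u,v]=\Delta_t\cap B$. For $t\in J$, let $A_t\subset S_t$ be the side of $b_t$ that contains $u$. Its boundary contains a path
$$[u,v]\cup b_t\cup[w,w'],$$
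where $[w,w']$ is a short arc of $B$. For $t\in I$, let $\Delta'_t\subset S_t\cap Y$ be a thin half-disc on $[w,w']$. Choose homeomorphisms $\rho_t$ as follows.

- For $t\in J$, the map $\rho_t\colon A_t\to A_t$ slides $[u,v]$ along this path onto $[w,w']$, taking $u$ to $w$.
- For $t\in I$, the map $\rho_t$ takes $\Delta_t$ onto $\Delta'_t$.

They vary continuously with $t$, agree with one another on $[u,v]$, and match on $\Delta_{t_1}$ and $\Delta_{t_2}$. They move only points of $Y^*$, and in $B\cup S_{t_1}\cup S_{t_2}$ they move only points of $X\cup\operatorname{int}Y$. Extend them by the identity and call the result $\rho$. Its discontinuities lie inside $Y$, and it restricts to a page-preserving embedding
$$\rho\colon M\setminus\operatorname{int}Y\longrightarrow M .$$
The exchange move replaces $L$ by the closed braid $L'=\rho(L)$.

This is the braid move of [IK, §5]; see Step 1 in the proof of their Theorem 5.1. There the two strips are read off from an elliptic point of valence two on a surface, but the braid move depends only on the strips. If such a surface is wanted, $\partial Y$ is one: its elliptic point in $[u,v]$ next to $v$ carries parallel copies of the two strips.

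## 3. Flat spheres

A *face* is a compact connected subsurface of a page. A sphere $F\subset M$ is *flat* if it is obtained by gluing finitely many walls, along their ends, to the boundaries of finitely many disjoint faces, subject to three conditions.

- **(F1)** At each point of $F\cap B$, the strips containing that point follow one another exactly once around the circle of times. Each is joined to the next by a corner of a face.
- **(F2)** All corners of a face lie on one of its boundary circles.
- **(F3)** Every leaf of a strip separates its page.

The points of $F\cap B$ are the *vertices*. The *degree* of a vertex is the number of strips containing it, and their other endpoints are its *neighbours*.

A face with corners is a *polygon*, and its boundary circles without corners are *holes*. By (F1), the sides of a polygon are alternately first and last leaves of strips, so their number is even. All points of $L\cap F$ lie in the interiors of faces.

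**Lemma 1.** *The sphere in the Theorem, if not already standard, can be made flat without changing $F\cap B$.*

*Proof.* Perturb $L$ so that the points of $L\cap F$ lie in distinct pages without saddles. Let $\ell\subset S_t$ be a leaf through a saddle or through a point of $L$. Choose a vector field on $M\setminus B$ that is positively transverse to the pages, tangent to $L$, and transverse to $F$ along $\ell$. This is possible because the side of $F$ to which the field must point is prescribed at only one point of $\ell$.

Push along this field to press a thin neighbourhood of $\ell$ in $F$, pinched at the endpoints of $\ell$, into $S_t$. A saddle gives a quadrilateral, a bigon with one hole, or a pair of pants. A point of $L$ gives a bigon or an annulus. Once this is done for each such $\ell$, the remaining leaves form walls. Hypothesis (1) gives (F3). ∎

Conversely, a bigon without holes can be *tilted*: replace the jump from one side to the other by a quick isotopy across the bigon.

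**Lemma 2.** *Every leaf of a flat sphere $F$ separates its page, and $F$ separates $M$.*

*Proof.* A leaf separates exactly when it vanishes in $H_1(S,\partial S;\mathbb Z/2)$. The leaves bounding a face sum to zero in this group. So, by (F3), a face with one nonseparating boundary circle has a second one. Following nonseparating tubes from face to face would produce a closed chain of tubes and faces. This is impossible, since every circle separates the sphere $F$.

Every loop in $M$ is homotopic into a page, so it meets $F$ an even number of times. Hence $F$ separates $M$. ∎

## 4. Three reductions

Fix one of the two cases of the Theorem. Call a flat sphere *good* if it is splitting (respectively decomposing) and satisfies hypothesis (2). Its *complexity* is the triple
$$(\#\text{vertices},\ \#\text{holes},\ \#\text{strips}),$$
ordered lexicographically. Throughout this section $F$ is good.

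### Vertices of degree three

**Lemma 3.** *If $F$ has a vertex $v$ of degree three, then an isotopy preserving $L$ and $B$ lowers its complexity.*

*Proof.* At each of the three corners at $v$, the leaf issuing from $v$ jumps either left or right. Two consecutive jumps go the same way. So some strip $W$ at $v$ has its two end faces $Q_1,Q_2$ on opposite sides of its leaves.

Let $[t_1,t_2]$ be the time interval of $W$. Over a slightly larger interval $T$, choose product coordinates in which $L$ is vertical and $W=\ell\times[t_1,t_2]$. Take a thin collar $\ell\times[-1,1]$ of $\ell$ in $S$, pinched at its endpoints. Over $T$ this collar misses $L$, and it meets $F$ in the product of $\ell$ with the step
$$\big([-1,0]\times\{t_1\}\big)\cup\big(\{0\}\times[t_1,t_2]\big)\cup\big([0,1]\times\{t_2\}\big).$$

The collar separates $S$. On the side of $Q_1$, reparametrize time by an increasing homeomorphism of $T$ taking $t_1$ to $t_2$. On the other side do nothing. Inside the collar, straighten the step.

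This isotopy preserves $L$. The strip $W$ disappears, and $Q_1,Q_2$ merge along $\ell$ into one polygon. All other walls and faces are merely retimed. The sphere is still flat, with the same vertices and holes and one strip fewer. ∎

### Vertices of degree two

**Lemma 4.** *Suppose that a vertex $v$ of degree two has distinct neighbours $u,w$. Then one exchange move turns $L$ into a braid that has a good sphere with two fewer vertices.*

*Proof.* Name the strips at $v$ as in §2. At time $t_i$, the arcs $a_{t_i},b_{t_i}$ are adjacent sides of a polygon $Q_i$ and meet only at $v$. By (F3), the points $u,v,w$ lie on one binding component $C$.

*The move is available.* Take $I=[t_1,t_2]$ and $J=[t_2,t_1+1]$. Identify the pages over $[t_1,t_1+1]$ with $S$ so that $a_t=a$ on $I$ and $b_t=b$ on $J$. We may take $\phi$ to be the resulting gluing map. Then $b$ and $\phi(b)$ each meet $a$ only at $v$. Both end at $w$, so they lie on the same side of $a$.

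Suppose that neither $a$ nor $b$ cuts off a disc. Then $\chi(S)<0$. In the notation of (C), lift $a$, $b$ and $\phi(b)$ starting from one point of $\widetilde C$. As the arcs are not boundary-parallel, the lifts end at points $x$, $y$ and $\widetilde\phi(y)$ of $\mathbb R$. The last two lifts start on the same side of the first and cross none of its $\tau$-translates. So $y$ and $\widetilde\phi(y)$ both lie in $[x,x+1]$ or both lie in $[x-1,x]$. Thus $|\widetilde\phi(y)-y|\le1$, and $|\widetilde\phi^{\,k}(y)-y|\le k$ for all $k\geq 1$. This gives $|c(\phi,C)|\le 1$, contrary to (2).

So one of the arcs, say $a$, cuts off a disc. If that disc contains $w$, then $b$ cuts off a smaller disc not containing $u$, and we swap the names of the strips. Now $(*)$ holds. Perform the exchange move, with $Y$ so thin that $F\cap Y$ is a disc, and with each $\Delta'_t$ meeting $F$ only at $w$.

*The new sphere.* Let $e_i$ be the side of $Q_i$ at $u$ other than $a_{t_i}$. By (F1), its strip lies over $J$. The map $\rho_{t_i}$ drags the endpoint $u$ of $e_i$ to $w$. Choose this map so that the dragged arc follows $e_i$ almost to $u$, and then runs inside $Q_i\cap Y$, alongside $a_{t_i}\cup b_{t_i}$, to $w$. The dragged arc cuts a thin sliver off $Q_i$. Define $F'$ as follows:

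- delete $W_a$, $W_b$ and the two slivers;
- keep the rest of $Q_1$ and $Q_2$;
- apply $\rho$ to all other faces and walls. For walls, apply it at times $t\neq t_1,t_2$ and take closures.

The pieces fit together. Indeed, $\rho$ is continuous outside $Y$, the remaining strips at $w$ lie over $I$ and do not move, and the strip that ended on $e_i$ now ends on the dragged arc.

Abstractly, $F'$ is obtained from $F$ by removing a disc and zipping up the gap, with $u$ glued to $w$. So $F'$ is a sphere. At $w$ it has the old strips of $w$ over $I$ and the old strips of $u$ over $J$, so (F1) holds. Condition (F2) is clear. For (F3), note that an arc in $A_t$, $\Delta_t$ or $\Delta'_t$ separates that subsurface exactly when it separates the page, and that $\rho_t$ is a homeomorphism between such subsurfaces.

Thus $F'$ is flat. It has lost the vertices $u$ and $v$, and those between them have moved into $[w,w']\subset C$. So (2) still holds.

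*The new sphere is good.* Let $Y'$ be the closure of the complement of $\rho(M\setminus\operatorname{int}Y)$. It lies in the ball $Y^*$ and is bounded by a sphere, so it is a ball by (A). It misses $L'$. Since $F'\setminus\operatorname{int}Y'=\rho(F\setminus\operatorname{int}Y)$ is a disc, so is $F'\cap Y'$. Hence $\rho|_{\partial Y}$ extends to a homeomorphism $(Y,F\cap Y)\to(Y',F'\cap Y')$. Therefore $(M,L,F)\cong(M,L',F')$. ∎

### Small holes

A hole is *small* if it bounds a disc in its page that meets $L$ at most once.

**Lemma 5.** *If $F$ has a small hole, then $L$ has a good sphere with fewer holes and no new vertices.*

*Proof.* Let the hole bound the disc $\Sigma$. Shift any faces inside $\Sigma$ to nearby pages, so that $F\cap\Sigma$ consists of circles. Compress $F$ along an innermost disc $E\subset\Sigma$, using horizontal discs as caps. If $E=\Sigma$, one cap simply fills the hole.

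This gives two flat spheres $F',F''$ with no new vertices or holes. By Lemma 2, each separates $M$ and so meets $L$ an even number of times. They bound the two pieces $M',M''$ into which $E$ cuts one side of $F$. We obtain a good sphere from one of them.

If $F$ is splitting, then $E$ misses $L$ by parity. One of $M',M''$ contains a component of $L$, and its boundary is splitting.

Suppose $F$ is decomposing, with summand $L_1$ on the side of $E$ and summand $L_2$ on the other side. If both new spheres meet $L$, each does so twice, and they cut off summands $L',L''$ with $L_1=L'\# L''$.

Otherwise one of them, say $F''$, misses $L$. The formula $L_1=L'\#L''$ still holds if $L''$ denotes the split union of $L\cap M''$ with an unknot. To make $F''$ cut off this summand, push a finger of it over a short arc of $L\setminus M''$. Explicitly, in a page without faces that meets $F''$, let a leaf jump outwards across a point of $L\setminus M''$ and at once jump back. This adds two faces, but no vertex or hole.

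In either case we have spheres giving the decompositions
$$L'\#(L''\#L_2)\qquad\text{and}\qquad L''\#(L'\#L_2).$$
By (B), both bracketed links are nontrivial, and so is at least one of $L',L''$. So one of the two spheres is decomposing.

Keep the good sphere and repeat. The number of circles in $\Sigma$ drops each time, so the original hole is eventually filled or discarded. ∎

## 5. Proof of the Theorem

By Lemma 1 we may start with a good sphere $F$. We show that either $F$ can be made standard, or the complexity can be lowered. This proves the Theorem, including the bound: no step adds vertices, and each exchange move removes two.

By Lemma 5, we may assume that **no hole is small**. We shall use the following observation twice.

> $(\dagger)$ Suppose a hole bounds a disc $\Sigma$ in its page and a disc $D\subset F$, and $D\cup\Sigma$ is null-homologous in $M$. Then the hole is small.

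Indeed, $L$ always crosses $\Sigma$ in the same direction, and it crosses $F$ at most once in each direction. So $|L\cap\Sigma|=|L\cdot D|\le1$.

Delete from $F$ all tubes and all faces without corners. Call the remaining components *blocks*. Each block is a planar surface bounded by holes.

**Step 1. Some block has at most one hole.**

The universal cover of $M\setminus B$ is $\mathbb R^2\times\mathbb R$, with the pages lifting to horizontal planes and $L$ lifting to vertical lines.

If $F$ had no vertex, it would bound a ball in $M\setminus B$, by (A). Lifting the ball shows that it would meet $L$ in nothing or in one unknotted arc, since a straight line has no knotted summand. As $F$ is good, it therefore has a vertex, and hence a block.

For a hole $c$, let $D_c\subset F$ be the disc it bounds on the side away from its block. Suppose $D_c$ has no vertex. Then it lifts to the cover, so $c$ is null-homotopic in its page and bounds a disc $\Sigma$ there. The cycle $D_c\cup\Sigma$ also lifts, so it is null-homologous. By $(\dagger)$, $c$ is small, a contradiction. So every $D_c$ contains a block.

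If there are no holes, let $P=F$. Otherwise choose $D_c$ minimal under inclusion, and let $P$ be a block inside it. By minimality, the only hole of $P$ is the one facing $c$.

Let $n$ be the number of vertices of $P$.

**Step 2. If $n=2$, then $F$ can be made standard.**

All faces of $P$ are bigons. Between these faces $P\cap S_t$ is a single separating arc, joining the two vertices. Orient it from one fixed vertex to the other, and let $A_t$ be the part of the page on its left.

Suppose a bigon $Q$ of $P$ has a hole. By Lemma 2, the hole cuts off a subsurface $\Sigma$ of the page, on the side away from $Q$. As $t$ passes $Q$, the surface $A_t$ gains or loses $Q\cup\Sigma$, attached along an arc. So $\chi(A_t)$ changes by $\pm(\chi(\Sigma)-1)$. It does not change at the other bigons, and it returns to its initial value after a full turn. Hence $\Sigma$ is a disc. Now $P\cup\Sigma$ is a flat sphere, which is null-homologous by Lemma 2. By $(\dagger)$ the hole is small, a contradiction.

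So $P$ has no hole, and $P=F$. Tilting all the bigons makes $F$ standard.

**Step 3. If $n>2$, then the complexity can be lowered.**

Every vertex of $P$ has at least two distinct neighbours. For if all strips at $v$ led to $w$, they would fill the circle of times at $w$ too, and $n$ would be $2$.

If some bigon of $P$ contains neither a hole nor a point of $L$, tilt it. This fuses two strips and lowers the complexity. Otherwise $P$ has at most three bigons, because it has at most one hole and at most two points of $L$.

Cap off the hole of $P$ abstractly, if there is one, and shrink each strip to an edge. We obtain a cell decomposition of the sphere with $n$ vertices, $e$ edges and $f=2-n+e$ faces. Apart from at most three bigons, every face has at least four sides. Therefore
$$2e\ \ge\ 4f-6\ =\ 2-4n+4e,\qquad\text{that is,}\qquad 2e\le 4n-2 .$$
So some vertex has degree at most three. If its degree is three, apply Lemma 3. Otherwise it has degree two and distinct neighbours, and we apply Lemma 4. ∎
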